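\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
{\large\bf Nonclassical Planck-scale correlations in a noncommutative geometry inspired Vaidya black hole}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Treating Hawking emission as an energy-conserving Markov cascade, we follow a noncommutative geometry inspired Vaidya black hole toward its remnant, to all orders in noncommutativity and in the generalized uncertainty principle (GUP). We obtain every late-time correlation function of the emission times in closed form. The quanta are antibunched, with $g^{(2)}=11/38$ for the tunneling rate and $g^{(2)}=8/13$ for the Schwarzian quantum gravity rate, whatever the initial mass and the deformation parameters. We then prove that no mixture of thermal or coherent states reproduces the counts, and that their relative entropy from all such mixtures grows in proportion to the number of quanta.
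\end{abstract}

\section{\label{sec:1}Introduction}

In Hawking's calculation a black hole sends out thermal radiation, which keeps no record of the state that collapsed \cite{haw}. If evaporation is unitary, the emitted quanta must be correlated in some way that this calculation misses. A natural first question is which correlations follow from the back-reaction of the quanta on the hole.

The tunneling method \cite{kra,par} includes back-reaction through energy conservation. It gives an emission probability $\Gamma=e^{\Delta S}$, where $\Delta S$ is the change in the black hole entropy \cite{kes}. Zhang {\it et al.} \cite{zhan} observed that, for two quanta of energies $\omega_1$ and $\omega_2$, the function
\begin{equation}
\label{C}C=\ln\Gamma(\omega_1+\omega_2)-\ln\left[\Gamma(\omega_1)\Gamma(\omega_2)\right]
\end{equation}
does not vanish. This has become the usual test for nonthermal correlations (see \cite{rev} for a review and \cite{roy} for a criticism).

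Noncommutativity changes the end of the evaporation. If the source is smeared over a length $\sqrt\theta$, the hole cools toward an extremal remnant \cite{nic}. The function $C$ was evaluated for this geometry in \cite{zhan2}, and GUP corrections to tunneling were studied in \cite{noz}. Mehdipour \cite{meh} combined both effects in a Vaidya background. Working to first order in the GUP parameter, and with an approximate horizon radius, he found $C\neq0$ and concluded that the radiation has Planck-scale nonthermal correlations. Recent work uses the same test \cite{tou}. But $C$ concerns two emissions from a hole of given mass. It does not tell us how much correlation survives along an evaporation history, or whether an ordinary source with a fluctuating temperature could imitate it.

Meanwhile, the last stage of cooling has become accessible to quantum gravity. Brown {\it et al.} \cite{bro} derived emission rates of near-extremal charged black holes from the Schwarzian theory of the throat, a theory that also arises for a class of regular black holes \cite{bue}. Biggs \cite{big} showed that these rates drive the energy distribution at a single time to a nonthermal attractor. Bintanja, Kim and Kraus \cite{bin} computed correlators of the radiation perturbatively, in the regime where back-reaction is still weak. To our knowledge, the joint statistics of the quanta in the final, strongly back-reacting stage have not been determined.

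Here we determine them for both the tunneling and the Schwarzian rates. We go beyond the result of \cite{meh} in three respects. First, we find the late-time correlation functions of every order, with no expansion in the deformation parameters, and the correlations turn out to be of order unity. Second, we show that the counts violate an inequality obeyed by every classical state of the field, including every mixture of thermal states.\footnote{Classical has its meaning from quantum optics: a state with a nonnegative Glauber--Sudarshan function \cite{man}. Thermal states are classical in this sense. The word is used differently in \cite{bru}.} Third, we show that the relative entropy from classical radiation is of the order of the number of quanta, which is the largest order possible for a counting record. We make use of a scale-invariant jump process known in probability theory. Its construction, its one-time moments and the leading growth of its count variance can be found in the work of Gnedin \cite{gne}, who builds on \cite{ber}.

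Section~\ref{sec:2} sets up the emission rates, derives the correlation functions and compares the counts with those of classical radiation. Section~\ref{sec:3} collects the conclusions and their limitations.

\section{\label{sec:2}Noncommutativity and GUP influences on the counting statistics}

We put $\hbar=c=G=1$. A gaussian source has the fraction
\begin{equation}
h(r)={\rm erf}\left(\frac{r}{2\sqrt\theta}\right)-\frac{r}{\sqrt{\pi\theta}}\,e^{-r^2/4\theta}
\end{equation}
of its mass inside the radius $r$ \cite{nic}. With $t$ the retarded time, the corresponding Vaidya metric is
\begin{equation}
ds^2=-F\,dt^2-2\,dt\,dr+r^2d\Omega^2,\qquad F=1-\frac{2M(t)h(r)}{r}.
\end{equation}
At $t=0$ the mass is $M_I$, and $F$ agrees with the metric function of \cite{meh}. Unlike that work, we do not prescribe the later time dependence. The mass stays constant between emissions and drops by the energy of each quantum.

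The horizon can be treated exactly by using its radius $r_H$ as a parameter. Put $z=r_H^2/4\theta$ and $K(z)={}_1F_1(1;\frac52;z)$. Then $h(r_H)=\frac{4}{3\sqrt\pi}z^{3/2}e^{-z}K(z)$, and the mass and the temperature $T=F'(r_H)/4\pi$ satisfy
\begin{equation}
M=\frac{r_H}{2h(r_H)},\qquad T=\frac{1}{4\pi r_H}\left(1-\frac{3}{K(z)}\right),\qquad \frac{dM}{dr_H}=\frac{2\pi r_HT}{h(r_H)}.
\end{equation}
The function $K$ rises from $1$ to $\infty$ with positive derivative. Hence $T$ has exactly one zero, which is simple, and $M$ has a nondegenerate minimum $M_0$ there. This is the remnant mass. In terms of the excess energy $E=M-M_0$, the outer horizon therefore has
\begin{equation}
\label{T}\frac{1}{T(E)}=\frac{b}{2\sqrt E}\,e^{O(\sqrt E)},
\end{equation}
with a constant $b\propto\theta^{3/4}$. Here and below, $O(\sqrt E)$ is uniform over the whole range $0<E\le M_I-M_0$.

Let $\omega<E$ be the mass lost in one emission, that is, the GUP-corrected energy of the quantum. Following \cite{noz,meh}, we deform Hamilton's equation to $\dot r=\Phi(\omega)\,dH/dp_r$. In \cite{meh}, $\Phi=1+\alpha L_{Pl}^2\omega^2$. We allow any smooth positive $\Phi$ with $\Phi(0)=1$. In Painlev\'e time, an outgoing shell has $\dot r=1-\sqrt{1-F}$, which has a simple zero of slope $2\pi T$ at $r_H$. The contour prescription of \cite{par} then gives
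\begin{equation}
\label{action}-\ln\Gamma(\omega)=2\,{\rm Im}\int_{r_{in}}^{r_{out}}\!\!\int_0^\omega\frac{\Phi(\omega')}{\dot r}(-d\omega')\,dr=\int_0^\omega\frac{\Phi(\omega')\,d\omega'}{T(E-\omega')}.
\end{equation}
For $\Phi=1$ this is the drop in the first-law entropy (cf.\ \cite{kes,ban}). By Eq.~(\ref{T}), both $\ln\Gamma$ and $C$ are $O(\sqrt E)$. The test (\ref{C}) thus suggests that correlations fade as the remnant is approached. We shall see that they do not.

To follow the evaporation we need the rate $W(E,\omega)$ per unit time and frequency. For a massless scalar, the low-frequency absorption cross section is the horizon area \cite{das}, so the greybody prefactor of the rate is proportional to $\omega^2$. We write it as $\sigma=A\omega^2e^{O(\sqrt E)}$, where $A$ is a constant. The last factor leaves room for the variation of the area and for GUP corrections to the phase space. We consider two rates, for $0<\omega<E$:
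\begin{equation}
\label{rates}W_{\rm tun}=\sigma\,\Gamma(\omega),\qquad
W_{\rm Sch}=\frac{\sigma\,\sinh\left(b\sqrt{E-\omega}\right)}{\cosh\left(b\sqrt E\right)-\cosh\left(b\sqrt{E-\omega}\right)}.
\end{equation}
The first extrapolates the tunneling probability to the Planck scale, as is done in \cite{meh}. The WKB approximation is not controlled once $b\sqrt E\lesssim1$, which is why we also treat the second. It is the Schwarzian rate of \cite{bro} (see Eqs.~(12)--(15) of \cite{big}), and it applies to the present hole if its $AdS_2$ throat is quantized in the same way. As in \cite{big}, $E(t)$ is the Markov process that jumps from $E$ to $E-\omega$ at the rate $W$. The rates and the Markov property are our physical assumptions, and no further approximation is made.

Let $x=1-\omega/E$ be the fraction of the energy left after an emission. Both rates have the form
\begin{equation}
\label{H}E\,W\big(E,(1-x)E\big)=\gamma E^a\,p(x)\,e^{O(\sqrt E)}
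\end{equation}
uniformly in $0<x<1$, where $\gamma,a>0$ and $p$ is a bounded probability density. For $W_{\rm tun}$ this follows from $\ln\Gamma=O(\sqrt E)$. For $W_{\rm Sch}$, the hyperbolic sine is $b\sqrt{xE}\,e^{O(E)}$ and, by the mean value theorem, the denominator is $\frac12b^2\omega\,e^{O(E)}$. Our general arguments use only Eq.~(\ref{H}).

Draw $x$ from $p$ and define
\begin{equation}
Y=-a\ln x,\qquad \mu=\langle Y\rangle,\qquad f=\frac{{\rm Var}\,Y}{\mu^2},\qquad \psi(k)=\langle e^{-kY}\rangle,
\end{equation}
together with $\phi=1-\psi$. For the two rates these data are
\begin{center}
\renewcommand{\arraystretch}{2}
\begin{tabular}{c|ccccc}
 & $a$ & $p(x)$ & $\psi(k)$ & $\mu$ & $f$\\ \hline
$W_{\rm tun}$ & $3$ & $3(1-x)^2$ & $\dfrac{2}{(3k+1)(3k+2)(k+1)}$ & $\dfrac{11}{2}$ & $\dfrac{49}{121}$\\
$W_{\rm Sch}$ & $\dfrac52$ & $\dfrac{15}{4}\sqrt x\,(1-x)$ & $\dfrac{3}{(5k+3)(k+1)}$ & $\dfrac83$ & $\dfrac{17}{32}$
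\end{tabular}
\end{center}
Let $u(y)$ be the renewal density, that is, the sum over $j\ge1$ of the densities of $Y_1+\dots+Y_j$ for independent copies of $Y$. Its Laplace transform is $\hat u=\psi/\phi$. Put $w=\mu u-1$. Inverting the transform gives
\begin{equation}
\label{w}w_{\rm tun}=-e^{-y}\left(\cos\frac{\sqrt2\,y}{3}+\frac{3}{\sqrt2}\sin\frac{\sqrt2\,y}{3}\right),\qquad w_{\rm Sch}=-e^{-8y/5}.
\end{equation}
We need three standard facts of renewal theory \cite{asm,dal}. They apply because $Y$ has a bounded, exponentially decaying density.
\begin{itemize}
\item[(R1)] The function $w$ is bounded and decays exponentially.
\item[(R2)] A renewal process with steps $Y$ and any starting point can be coupled to the stationary renewal process so that their points coincide beyond a finite random point.
\item[(R3)] The stationary renewal process is mixing under translations, also when its points carry independent, identically distributed marks.
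\end{itemize}

We begin with a bound on the cascade. For $k>0$, Eq.~(\ref{H}) and Jensen's inequality give, with some $c_k>0$,
\[
\frac{d}{dt}\langle E^{ak}\rangle\le-c_k\langle E^{a(k+1)}\rangle\le-c_k\langle E^{ak}\rangle^{1+1/k},
\]
and hence
\begin{equation}
\label{apriori}\langle E(t)^{ak}\rangle\le\left(\frac{k}{c_kt}\right)^k.
\end{equation}
Since $E$ never increases, $E(t)\to0$ with probability one. Given $E(t)$, the number of emissions in a window $(t,\rho t]$ is dominated by a Poisson variable whose mean is a constant times $(\rho-1)tE(t)^a$. At fixed $\rho$, all moments of this number are therefore bounded uniformly in $t$.

Next we describe the limiting cascade, using the construction of \cite{gne}. Let $\dots<Z_0<Z_1<\dots$ be the stationary renewal process on the real line with steps $Y$, and let $\xi_j$ be independent exponential variables of unit mean. The emission times and the total emission rate are
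\begin{equation}
\label{limit}\tau_k=\sum_{j\le k}\xi_je^{Z_j},\qquad \lambda(t)=e^{-Z_k}\quad\mbox{for }\tau_{k-1}\le t<\tau_k.
\end{equation}
The sum converges because its terms with $Z_j<0$ have total mean $1/\mu$. This Markov process jumps at the rate $\lambda$, from $\lambda$ to $\lambda e^{-Y}$. A translation of the $Z_j$ rescales time, so the moments $m_k=\langle(t\lambda(t))^k\rangle$ do not depend on $t$. They are finite, because the argument for (\ref{apriori}) applies to $\lambda$ on $[t/2,t]$ with $c_k=\phi(k)$, whatever the value of $\lambda(t/2)$. The equation $d\langle\lambda^k\rangle/dt=-\phi(k)\langle\lambda^{k+1}\rangle$ now reads $km_k=\phi(k)m_{k+1}$. Letting $k\to0$ and then iterating, we get
\begin{equation}
\label{mom}m_1=\frac1\mu,\qquad m_{k+1}=\frac{k!}{\mu\,\phi(1)\cdots\phi(k)}.
\end{equation}
In particular, the mean number flux is $1/(\mu t)$.

To show that the black hole approaches this cascade, fix $\epsilon>0$ and wait until $E<\epsilon$. From then on, compare the true cascade with an ideal one, which obeys (\ref{H}) without the last factor. A step consists of a waiting time and a value of $x$. The laws of a true and an ideal step from the same $E$ differ by $O(\sqrt E)$ in total variation. We can therefore couple the cascades step by step so that the probability that they ever differ is at most
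\[
{\rm const}\times\sqrt\epsilon\,\sum_{k\ge0}\langle\sqrt x\rangle^k=O(\sqrt\epsilon).
\]
In the ideal cascade the successive values of $-\ln(\gamma E^a)$ form a renewal process with steps $Y$. We couple it to $(Z_j)$ by (R2) and use the same $\xi_j$ at common points. Outside an event of probability $O(\sqrt\epsilon)$, the true emission times are then eventually equal to $\tau_k+d$, with a single finite random delay $d$.

The delay does not affect late counts. For any fixed $d_0$, the probability that some $\tau_k$ lies within $d_0$ of a late time $t$ is $O(d_0/t)$. Since $\epsilon$ is arbitrary, the joint law of the counts in finitely many windows $(st_i,st_i']$, with $t_i>0$, tends to that of (\ref{limit}) as $s\to\infty$. By the uniform bound above, all their joint moments converge too. For the geometric windows
\begin{equation}
\label{win}I_j=\left(t_*e^{(j-1)L},\,t_*e^{jL}\right],\qquad j=1,2,\dots,
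\end{equation}
with any $t_*,L>0$, the probabilities $O(d_0/t)$ at the endpoints are summable. By the Borel--Cantelli lemma, whenever the coupling succeeds the two cascades have equal counts in all but finitely many $I_j$.

We can now compute the coincidence rates of the limiting cascade. For $t_1<\dots<t_n$, let $G_n\,dt_1\cdots dt_n$ be the probability of an emission in each $dt_i$, with any number of emissions in between. Put $\Delta_i=t_i-t_{i-1}$. On functions $V(\lambda)$, define the emission operator ${\cal J}V=\lambda\langle V(\lambda e^{-Y})\rangle$, the generator ${\cal L}V={\cal J}V-\lambda V$ and the evolution ${\cal P}_\Delta=e^{\Delta{\cal L}}$. By the Markov property, $G_n$ is the average over $\lambda(t_1)$ of
\[
{\cal J}\,{\cal P}_{\Delta_2}\,{\cal J}\cdots{\cal P}_{\Delta_n}\,{\cal J}\,1 .
\]
On powers of $\lambda$ these operators act as
\[
{\cal J}\lambda^k=\psi(k)\lambda^{k+1},\qquad
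{\cal P}_\Delta\lambda^k=\sum_{j\ge0}\frac{(-\Delta)^j}{j!}\,\phi(k)\cdots\phi(k+j-1)\,\lambda^{k+j}.
\]
Each rise of the power from $k\ge1$ to $k+1$ brings either $\phi(k)$ or $\psi(k)$, and the final average (\ref{mom}) divides by $\phi(k)$. All these factors cancel, except for one ratio $\psi/\phi=\hat u$ at each of the first $n-1$ emissions. With $k_i=\sum_{l=i}^n(j_l+1)$, we find
\begin{equation}
G_n=\frac1\mu\sum_{j_2,\dots,j_n\ge0}\frac{k_2!}{t_1^{k_2+1}}\prod_{i=2}^n\frac{(-\Delta_i)^{j_i}}{j_i!}\,\hat u(k_i).
\end{equation}
Since $\hat u(k_i)\le\hat u(1)$, the series converges absolutely for $t_n<2t_1$. Insert $\hat u(k_i)=\int_0^\infty u(y_i)e^{-k_iy_i}dy_i$ and put $v_i=e^{-(y_2+\dots+y_i)}$. Then $\prod_ie^{-k_iy_i}=\prod_iv_i^{j_i+1}$, and the sum is the multinomial expansion of
\begin{equation}
\label{Gn}G_n(t_1,\dots,t_n)=\frac{(n-1)!}{\mu}\int_{y_i>0}\frac{\prod_{i=2}^nu(y_i)\,v_i\,dy_i}{\left[t_1+\sum_{i=2}^n(t_i-t_{i-1})v_i\right]^n}.
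\end{equation}

It remains to remove the restriction $t_n<2t_1$. If $|V|\le\lambda^k$, then $|{\cal P}_\Delta V|\le\lambda^k$, $|{\cal J}V|\le\lambda^{k+1}$ and $|{\cal L}V|\le2\lambda^{k+1}$, because $\lambda$ never increases. Any derivative of $G_n$ of total order $j$ in the $\Delta_i$ is thus bounded by
\[
\frac{2^jm_{n+j}}{t_1^{n+j}}\le\frac{2^j(n+j-1)!}{\mu\,\phi(1)^{n+j-1}\,t_1^{n+j}}
\]
for all $\Delta_i\ge0$. So $G_n$ is real analytic in the $\Delta_i$. The right-hand side of (\ref{Gn}) is analytic too, and the identity holds everywhere.

Integrals of $G_n$ over windows are factorial moments of the counts, whose convergence was shown above. This proves our first result. {\it For every rate of the form (\ref{H}) and every $M_I>M_0$, the coincidence rates of all orders, integrated over windows whose endpoints are scaled to infinity, tend to those of Eq.~(\ref{Gn}). For each of the rates (\ref{rates}), the limit is independent of $M_I$, of $\theta>0$ and of the GUP function $\Phi$.}

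The normalized two-point function $g^{(2)}(\rho)=\mu^2\rho t^2G_2(t,\rho t)$ depends only on the ratio $\rho\ge1$ of the two times:
\begin{equation}
\label{g2}g^{(2)}(\rho)=1+\int_0^\infty w(y)\,\frac{\rho\,e^{-y}\,dy}{\left[1+(\rho-1)e^{-y}\right]^2}.
\end{equation}
Here we used that the kernel multiplying $w$ has unit integral. Its weight moves to large $y$ as $\rho\to\infty$, so $g^{(2)}\to1$ by (R1). At $\rho=1$ we have $g^{(2)}=\mu\psi(1)/\phi(1)$, that is,
\begin{equation}
\label{g0}g^{(2)}_{\rm tun}(1)=\frac{11}{38},\qquad g^{(2)}_{\rm Sch}(1)=\frac{8}{13}.
\end{equation}
The quanta are thus antibunched, by an amount of order unity.\footnote{A rate equation does not resolve delays of order $1/\omega\sim t^{1/a}$, on which ordinary Bose bunching takes place. These delays are a vanishing fraction of the spacing between quanta, which is of order $t$. Equation (\ref{g0}) refers to delays between the two scales.} For the Schwarzian rate,
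\begin{equation}
g^{(2)}_{\rm Sch}(\rho)=1-\rho\int_0^1\frac{v^{8/5}\,dv}{[1+(\rho-1)v]^2}
\end{equation}
is below one for every $\rho$, and the deficit decays only as $5/(3\rho)$.

For the comparison with classical radiation we need the variance of the count $N$ in a single window (\ref{win}) of the limiting cascade. The mean count is $\nu=L/\mu$, and
\[
{\rm Var}\,N=\nu+\frac{2}{\mu^2}\int_1^{e^L}(L-\ln\rho)\left[g^{(2)}(\rho)-1\right]\frac{d\rho}{\rho}.
\]
With $v=e^{-y}$, an integration by parts gives
\[
\int_1^{e^L}\frac{(L-\ln\rho)\,v\,d\rho}{[1+(\rho-1)v]^2}=L-\chi(y),\qquad
\chi(y)=-\frac{\ln\left[v+(1-v)e^{-L}\right]}{1-v},
\]
where $0\le\chi\le y/(1-e^{-y})\le1+y/2+y^2/12$. The limit $k\to0$ of $\mu\hat u(k)-1/k$ gives $\int_0^\infty w\,dy=\mu(f-1)/2$. Hence ${\rm Var}\,N=f\nu-2\mu^{-2}\int_0^\infty w\chi\,dy$, and for every window length
\begin{equation}
\label{var}\left|{\rm Var}\,N-f\nu\right|\le B\equiv\frac{2}{\mu^2}\int_0^\infty|w(y)|\left(1+\frac y2+\frac{y^2}{12}\right)dy.
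\end{equation}
So $f$ is the Fano factor of long windows, in agreement with \cite{gne}. From Eq.~(\ref{w}) and $|w_{\rm tun}|\le(1+y)e^{-y}$,
\begin{equation}
\label{B}B_{\rm tun}\le\frac{8}{121}\cdot\frac{25}{6}=\frac{100}{363},\qquad
B_{\rm Sch}=\frac{9}{32}\left(\frac58+\frac{25}{128}+\frac{125}{3072}\right)<0.243.
\end{equation}

A classical state of the field is a mixture of coherent states. Its counts in disjoint windows are therefore a mixture of independent Poisson variables, whose means may have any joint distribution \cite{man}. This class contains thermal radiation with any greybody factor and any temperature history, deterministic or random. It can be tested with count probabilities, an idea used by Klyshko \cite{kly}. For a Poisson variable of mean $\Lambda$, the probability of one or two counts is
\begin{equation}
e^{-\Lambda}\left(\Lambda+\frac{\Lambda^2}{2}\right)\le q_{\rm cl}\equiv(1+\sqrt2)\,e^{-\sqrt2}<0.587.
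\end{equation}
Let $Q_J$ be the fraction of the windows $I_1,\dots,I_J$ that contain one or two quanta. We apply Hoeffding's lemma \cite{hoe} to each coherent state and then average over the mixture. For every classical state and every $\kappa\ge0$,
\begin{equation}
\label{hoef}\left\langle e^{\kappa JQ_J}\right\rangle_{\rm cl}\le e^{J(\kappa q_{\rm cl}+\kappa^2/8)}.
\end{equation}
Markov's inequality with $\kappa=4(0.62-q_{\rm cl})$ then gives
\begin{equation}
\label{test}{\rm Prob}_{\rm cl}(Q_J\ge0.62)\le e^{-J/500}.
\end{equation}

Now let $q$ be the probability of one or two quanta in a window of the limiting cascade. The polynomial $N(3-N)/2$ equals one at $N=1,2$ and is nonpositive at all other integers. By Eq.~(\ref{var}),
\[
q\ge\tfrac12\langle N(3-N)\rangle\ge\tfrac12\left[(3-f)\nu-\nu^2-B\right].
\]
We choose $L$ so that $\nu=(3-f)/2$, which is $157/121$ for the tunneling rate and $79/64$ for the Schwarzian rate. Then $q\ge(\nu^2-B)/2$, and Eq.~(\ref{B}) yields
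\begin{equation}
\label{q}q_{\rm tun}>0.704,\qquad q_{\rm Sch}>0.640.
\end{equation}
Passing from one window to the next amounts to translating the $Z_j$ by $L$. By (R3) and the ergodic theorem, $Q_J\to q$ with probability one in the limiting cascade. The coupling transfers this to the black hole with probability $1-O(\sqrt\epsilon)$ for every $\epsilon$, and hence with probability one.

This proves our second result. {\it For either rate (\ref{rates}), the radiation passes the test $Q_J\ge0.62$ with probability tending to one, whereas every classical state passes it with probability at most $e^{-J/500}$. A single evaporation history thus distinguishes the radiation from all mixtures of thermal or coherent states at once, with vanishing error.}

To measure the size of the effect, divide $(0,t]$ into finitely many intervals. Let $P$ be the joint law of the counts from the black hole, and $P_{\rm cl}$ that from a classical state. Define
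\begin{equation}
{\cal D}(t)=\sup_{\rm divisions}\ \inf_{P_{\rm cl}}\ \sum_{\bf n}P({\bf n})\ln\frac{P({\bf n})}{P_{\rm cl}({\bf n})}.
\end{equation}
Since measurement cannot increase relative entropy, ${\cal D}(t)$ is also a lower bound on the quantum relative entropy of the radiation with respect to any classical state. We compare it with the mean number $\bar N(t)$ of quanta emitted up to the time $t$. The window means converge to $\nu$, so $\bar N(t)\sim\mu^{-1}\ln t$.

For an upper bound, draw ${\bf n}$ from $P$ and prepare a coherent pulse of mean count $n_j$ in the $j$th interval. This classical state has
\[
P_{\rm cl}({\bf n})\ge P({\bf n})\prod_j\frac{e^{-n_j}n_j^{n_j}}{n_j!}\ge P({\bf n})\,e^{-\sum_jn_j}.
\]
Thus ${\cal D}\le\bar N$, for any source whatever.

For a lower bound, let $I_1,\dots,I_J$ be the windows contained in $(0,t]$, with counts $N_j$, so that $\bar N\sim J\nu$. By Jensen's inequality, the relative entropy is at least $\langle X\rangle-\ln\langle e^X\rangle_{\rm cl}$ for any function $X$ of the counts. Take $X=\kappa JQ_J$ with $\kappa=4(q-q_{\rm cl})$. Equations (\ref{hoef}) and (\ref{q}) give
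\begin{equation}
\label{explicit}\liminf_{t\to\infty}\frac{{\cal D}(t)}{\bar N(t)}\ge\frac{2(q-q_{\rm cl})^2}{\nu}>
\begin{cases}1/50&\mbox{for }W_{\rm tun},\\ 1/250&\mbox{for }W_{\rm Sch}.\end{cases}
\end{equation}

A linear lower bound holds in fact whenever $f<1$. To see this, use long windows and take $X=-\kappa\sum_j(N_j-\nu)^2/(2\nu)$ with $\kappa=1/f-1$. For a Poisson variable $N$ of mean $\Lambda$,
\begin{equation}
\label{clt}\lim_{\nu\to\infty}\ \sup_{\Lambda\ge0}\left\langle e^{-\kappa(N-\nu)^2/(2\nu)}\right\rangle=(1+\kappa)^{-1/2}=\sqrt f.
\end{equation}
Indeed, along any sequence with $(\Lambda-\nu)/\sqrt\nu\to\delta$, the average tends to $(1+\kappa)^{-1/2}e^{-\kappa\delta^2/(2+2\kappa)}$. This follows from the central limit theorem if $\delta$ is finite, and from Chebyshev's inequality if it is infinite. Independence in each coherent state then gives $\ln\langle e^X\rangle_{\rm cl}\le J[\frac12\ln f+o(1)]$ for all classical states, where $o(1)$ refers to $\nu\to\infty$. For the black hole, Eq.~(\ref{var}) and the convergence of second moments give $\lim_{J\to\infty}\langle X\rangle/J\ge-\frac12(1-f)-\kappa B/(2\nu)$. Hence
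\[
\liminf_{t\to\infty}\frac{{\cal D}(t)}{J}\ge\frac12\left(f-1-\ln f\right)-o(1),
\]
which is positive once $\nu$ is fixed at a large enough value.

This proves our third result. {\it For every rate of the form (\ref{H}) with $f<1$, there is a constant $c_*>0$, depending only on $a$ and $p$, such that at all sufficiently late times}
\begin{equation}
\label{ext}c_*\,\bar N(t)\le{\cal D}(t)\le\bar N(t).
\end{equation}

The condition $f<1$ is met widely. If the tunneling probability is put in the Bose form $W=\sigma/(\Gamma^{-1}-1)$, Eqs.~(\ref{T}) and (\ref{action}) give (\ref{H}) with $a=5/2$ and $p=\frac{30}{23}(1-x)(1+\sqrt x)$, so that $f\approx0.59$. If $p\propto\sqrt x\,(1-x)^l$ with an integer $l\ge1$, then $-\ln x$ is a sum of $l+1$ independent exponential variables of rates $j+\frac32$, and
\begin{equation}
f=\frac{\sum_{j=0}^l(2j+3)^{-2}}{\left[\sum_{j=0}^l(2j+3)^{-1}\right]^2}<1.
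\end{equation}
The low-energy rates for the emission of photons and of photon pairs by a near-extremal Reissner--Nordstr\"om black hole have this form, with $l=3$ and $l=7$ \cite{bro,big}. They give $f\approx0.30$ and $f\approx0.18$. The last lower bound used only the means and variances of the window counts. Counting both photons of a pair replaces $f$ by $2f\approx0.35$, and a detector of efficiency $\eta>0$ replaces $f$ by $1-\eta(1-f)$. Equation (\ref{ext}) therefore holds in all these cases, with a suitable $c_*$.

We close with three limits. For $\theta\to0$ and $\Phi=1$ we have $1/T=8\pi M$, and Eq.~(\ref{action}) returns $C=8\pi\omega_1\omega_2$, as in \cite{zhan,meh}. For the Schwarzian rate, Eq.~(\ref{mom}) gives $m_k=3\,k!/(5k+3)$, which are the moments of the attractor in Eq.~(30) of \cite{big}. Lastly, suppose that the prefactor $\sigma$ in $W_{\rm tun}$ is replaced by a constant. Then $a=1$, $p=1$ and $u=\mu=1$. Writing the denominator of (\ref{Gn}) as a Laplace integral over $\lambda_1$, and putting $\lambda_i=\lambda_1v_i$ and $t_0=0$, we find
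\[
G_n=\int_{\lambda_1>\dots>\lambda_n>0}e^{-\sum_i\lambda_i(t_i-t_{i-1})}\,d^n\lambda=\frac{1}{t_1\cdots t_n}.
\]
These are the coincidence rates of independent emissions, although $C$ is exactly what it was before. So the function $C$ alone cannot decide whether the late emission times are correlated. The correlations found here need both back-reaction and the greybody suppression of soft quanta.

\section{\label{sec:3}Summary}

We have solved the late-time counting statistics of a noncommutative geometry inspired Vaidya black hole with GUP corrections. The correlation functions of all orders are given by Eq.~(\ref{Gn}). The correlations stay of order unity, even though the function $C$ used in earlier work tends to zero. They are also nonclassical: Eqs.~(\ref{test}) and (\ref{q}) exclude every mixture of thermal or coherent states, and by Eq.~(\ref{ext}) the relative entropy from these states grows in proportion to the number of quanta. Noncommutativity produces the remnant, but the values of $\theta$ and $\alpha$ drop out of the limit.

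These are theorems about the Markov cascade with rates of the form (\ref{H}). We have not derived the rates from a microscopic noncommutative theory. A discrete spectrum would end the cascade when $E$ reaches the level spacing. If that spacing is exponentially small in the remnant entropy, a rough estimate puts the number of quanta in the final stage at the order of that entropy, since each emission lowers $\ln E$ by $\mu/a$ on average. Finally, the results do not show that the state of the collapsed matter can be recovered. The late counts lose all memory of $M_I$, so any such information has to be sought in other observables or in the earlier radiation.

\end{document}
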